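\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Well-posedness for junction problems with infinitely many branches and Kirchhoff-type conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove comparison and existence for time dependent Hamilton--Jacobi equations on junctions formed by an arbitrary, possibly uncountable, family of half-spaces of a Hilbert space. The Hamiltonians need not be convex. The junction condition is a monotone function of the family of normal derivatives, for instance their integral against a measure. This extends the theorem of Lions and Souganidis, which concerns finitely many branches of finite dimension. Their blow-up is replaced by explicit barriers at one fixed scale. We deduce that Kirchhoff problems converge uniformly as the number of branches tends to infinity and the viscosity tends to zero, at any relative speed. The hypotheses are uniform with respect to the branch, and examples show that both existence and uniqueness can fail without this uniformity.
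\end{abstract}

\noindent {\bf AMS Class. Numbers.} 35F21, 49L25, 35B51, 35R02, 35R15.

\section{Notation and terminology}

Let $Y$ be a real Hilbert space, possibly $\{0\}$, and let $\Theta$ be any nonempty set. The star $S$ is obtained by gluing at their origins copies of $[0,\infty)$ indexed by $\Theta$. Its points are written $X=(\theta,x)$, and $d(X,X')$ is $|x-x'|$ on one ray and $x+x'$ between different rays. The domain $\Pi:=Y\times S$ is a union of half-spaces, the branches, which meet along the junction $\{x=0\}$. We group the tangential variables as $z=(y,t)\in Y\times[0,T]$ and write $Q$ for the set of all $Z=(z,X)$, with $d(Z,Z')^2=|z-z'|^2+d(X,X')^2$. This space is complete, but it is not locally compact if $\Theta$ or $\dim Y$ is infinite.

The restriction of $u:Q\to\R$ to a branch is $u_\theta(z,x)$, and $\|\cdot\|$ is the uniform norm. Gradients in $z$ are written $\xi=(\zeta,a)\in Y\times\R$, and $e:=(0,1)$. On the junction, $u_x$ is the family $(u_{\theta,x})_\theta\in\ell^\infty(\Theta)$ of \emph{inward} normal derivatives. We order $\ell^\infty(\Theta)$ componentwise and identify numbers with constant families. Moduli of continuity are concave.

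The data are Hamiltonians $H_\theta(p,\zeta,r,x,z)$, with $p\in\R$, and a junction function $G(p,\xi,r,z)$, with $p\in\ell^\infty(\Theta)$; the variable $r$ stands for the unknown. We set
\[E_\theta(p,\xi,r,x,z):=a+H_\theta(p,\zeta,r,x,z).\]
A test function near a point of $Q$ is a continuous $\phi$ such that the $\phi_\theta$ are $C^2$ up to the junction, with first and second derivatives bounded uniformly in $\theta$. No regularity in $\theta$ is required. A bounded upper semicontinuous $u$ is a \emph{subsolution} if, at each local maximum of $u-\phi$ relative to $Q$ with $t\in(0,T]$,
\begin{equation}\label{def}
E_\theta\le0\ \text{ if } x>0,\qquad \min\big(G,\inf_\theta E_\theta\big)\le0\ \text{ if } x=0,
\end{equation}
the functions being evaluated at the derivatives of $\phi$ and the value of $u$. Supersolutions are defined symmetrically, with $\max(G,\sup_\theta E_\theta)\ge0$ on the junction. We speak of $\ep$-subsolutions and $\ep$-supersolutions when $E_\theta$ is replaced by $E_\theta-\ep|D^2\phi_\theta|$ and $E_\theta+\ep|D^2\phi_\theta|$ respectively, where $|D^2\phi_\theta|$ is the operator norm of the spatial Hessian. Following \cite{IM}, $u$ is \emph{weakly continuous} if, for all $\theta$ and all $z$ with $t>0$,
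\[u(z,0)=\limsup_{z'\to z,\ x\downarrow0}u_\theta(z',x).\]

\section{Introduction}

Lions and Souganidis \cite{LS1,LS2} showed that Hamilton--Jacobi equations with coercive, nonconvex Hamiltonians are well-posed on a junction of $K$ half-spaces of $\R^d$, under a Kirchhoff condition understood in the viscosity sense. We show that neither $K$ nor $d$ has to be finite. The model condition is
\begin{equation}\label{kir}
G(p)=B-\int_\Theta p_\theta\,d\mu(\theta),
\end{equation}
where $B\in\R$, $\mu$ is a probability measure, and the upper integral is used if $p$ is not measurable. For $B=0$ this is the vertex condition of Walsh's Brownian motion \cite{Wa}. We also show that \eqref{kir} describes the limit $K\to\infty$ of the problems in \cite{LS2}.

For finite junctions, the result of \cite{LS2} was extended to semicontinuous solutions and other junction conditions by Barles and Chasseigne \cite{BC}. The tangential regularity assumptions were weakened by Forcadel, Imbert and Monneau \cite{FIM2}. See also Forcadel and Monneau \cite{FM} for effective junction conditions, Morfe \cite{M} for rates of convergence, and Barles, Ley and Topp \cite{BLT} for second-order equations. Networks with infinitely many edges appear in Imbert and Monneau \cite{IM}, for quasi-convex Hamiltonians, and in Wang \cite{W}, where they are locally finite. The theory in metric spaces, for which we refer to Gangbo and \'Swi\k{e}ch \cite{GS}, needs no local compactness, but its Hamiltonians see only the size of the gradient. We know of no earlier comparison result for nonconvex Hamiltonians with a Kirchhoff-type condition at a junction with infinitely many branches or of infinite dimension.

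We consider, in the sense of \eqref{def}, the problem
\begin{equation}\label{pb}
\begin{cases}
u_{\theta,t}+H_\theta(u_{\theta,x},D_yu_\theta,u_\theta,x,z)=0&\text{for } x>0,\ \theta\in\Theta,\\
G(u_x,D_zu,u,z)=0&\text{for } x=0,\\
u=u_0&\text{for } t=0.
\end{cases}
\end{equation}
Fix a finite-dimensional subspace $Y_0\subset Y$, and let $\zeta_0$ and $\xi_0$ be the orthogonal projections of $\zeta$ and $\xi$ on $Y_0$ and $Y_0\times\R$. The main case is $Y_0=\{0\}$. The following assumptions hold \emph{uniformly in $\theta$, $x$ and $z$}.
\begin{itemize}
\item[(A1)] $H_\theta$ and $G$ are uniformly continuous in all their arguments for bounded $p,\xi,r$.
\item[(A2)] $H_\theta\to+\infty$ as $|p|+|\zeta|\to\infty$ with $r$ and $\zeta_0$ bounded.
\item[(A3)] $H_\theta+C_0r$ is nondecreasing in $r$ for some $C_0\ge0$. The function $G$ is nonincreasing in $p$ and nondecreasing in $a$ and $r$. For each $\rho>0$, the difference $G(p-\rho,\xi+\rho e,r,z)-G(p,\xi,r,z)$ has a positive lower bound for bounded $p,\xi,r$.
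\item[(A4)] For each $R$ there is a modulus $\omega$ such that, for $F=E_\theta$ and $F=G$, $|r|\le R$ and $z-z'\in Y_0\times\R$,
\[F(p,\xi,r,x,z')\le0\quad\Longrightarrow\quad F\big(p,\xi-\omega(|z-z'|(1+|\xi_0|))e,r,x,z\big)\le0.\]
\end{itemize}
For existence we also assume the following.
\begin{itemize}
\item[(A5)] $H_\theta$ is bounded for bounded $p,\zeta,r$, and for each $R$ there is $N$ such that $G(N,(\zeta,-N),R,z)\le0$ whenever $|\zeta|\le R$.
\end{itemize}

Our main theorem is the following.

\begin{theorem}\label{main1}
Let $\Theta$ be any nonempty set and $Y$ any real Hilbert space, and assume {\rm(A1)--(A4)}. If $u$ is a weakly continuous subsolution, $v$ is a supersolution, and
\begin{equation}\label{init}
\lim_{\tau\to0}\ \sup\{u(z,X)-v(z',X):\ X\in S,\ t,t',|z-z'|\le\tau\}\le0,
\end{equation}
then $u\le v$ on $Q$. If {\rm(A5)} also holds, then \eqref{pb} has a unique solution in $BUC(Q)$ for each $u_0\in BUC(\Pi)$.
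\end{theorem}

For $u,v\in BUC(Q)$, condition \eqref{init} just says that $u\le v$ at $t=0$. With $Y_0=\{0\}$, (A4) holds if $H_\theta$ is Lipschitz in $t$ and $G$ does not depend on $t$. The main theorem of \cite{LS2} is therefore the case $\Theta=\{1,\dots,K\}$, $Y=\R^{d-1}$, $G=-\sum_i p_i-B$, where a bound on the Hamiltonians is implicit in the existence statement. Taking $Y_0=Y=\R^{d-1}$ requires only normal coercivity, in exchange for tangential regularity of the kind used in \cite{BC,FIM2}.

Besides \eqref{kir}, the theorem covers conditions such as $B-\sup_\theta p_\theta$ and flux limiters $a+A$. Weak continuity is automatic for \eqref{kir} when every branch has positive mass (Lemma~\ref{wc}), but it cannot be omitted in general.

We next turn to approximations. Let $\Theta$ be a compact metric space and let $\mu_n$ be Borel probability measures carried by Borel sets $\Theta_n\subset\Theta$. For $\ep_n\ge0$ consider
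\begin{equation}\label{visc}
\begin{cases}
u_{\theta,t}-\ep_n\Delta u_\theta+H_\theta(u_{\theta,x},D_yu_\theta,u_\theta,x,z)=0&\text{for } x>0,\ \theta\in\Theta_n,\\
\int u_{\theta,x}\,d\mu_n(\theta)=B&\text{for } x=0,\\
u=u_0&\text{for } t=0.
\end{cases}
\end{equation}
Solutions are defined by \eqref{def} with $E_\theta-\ep_n\Delta\phi_\theta$ in place of $E_\theta$; this includes classical solutions.

\begin{theorem}\label{main2}
Let $\dim Y<\infty$, assume {\rm(A1)--(A5)} with $Y_0=\{0\}$, and let the $H_\theta$ be uniformly Lipschitz in $t$. Let $u_0\in BUC(\Pi)$. Assume that $u_{0,\theta}$ and $H_\theta$ are continuous in $\theta$ for the uniform norm, taken in the case of $H_\theta$ over bounded $p,\zeta,r$. Suppose that $\ep_n\to0$ and that $\mu_n$ converges weakly to a measure $\mu$ with support $\Theta$. If $u^n$ are bounded continuous solutions of \eqref{visc} and $u$ is the solution of \eqref{pb}, \eqref{kir}, then
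\[\sup_{\theta\in\Theta_n}\|u^n_\theta-u_\theta\|\to0.\]
\end{theorem}

The choice $\mu_n=\mu$ gives the vanishing viscosity limit for the integral condition. If $\mu_n$ is uniform on $K_n$ points, then \eqref{visc} is the problem of \cite{LS2} with $K_n$ branches, and no relation between $K_n$ and $\ep_n$ is needed. For $\ep_n=0$, Theorem~\ref{main1} provides $u^n$. We do not discuss the solvability of \eqref{visc} for $\ep_n>0$.

One might hope that it suffices to impose the hypotheses on each branch separately. Section~6 shows that this is false, even for convex Hamiltonians and countably many half-lines. It also shows that test functions whose slopes are discontinuous in $\theta$ are needed, even if all the data are continuous in $\theta$.

Several ingredients of the proof are borrowed. The use of slopes at which all the Hamiltonians take one intermediate value comes from \cite{LS2}. The tangential regularization follows \cite{LS2,BC}, and the doubling of the tangential variables follows \cite{FIM2}. The link between junction conditions and Godunov fluxes was found in \cite{FIM1,FM}. What we add is a way to test the solutions with these slopes on a neighborhood of the junction that does not depend on the branch.

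\subsection*{Organization of the paper}
Section~3 constructs the barriers and recalls two facts of nonsmooth analysis. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~4 and~5. Section~6 contains the counterexamples.

\section{Two general lemmas}

For $F\in C(\R)$ and $m\in\R$, the Godunov flux is the continuous nondecreasing function
\[F^m(q):=\min_{[q,m]}F\ \text{ if } q\le m,\qquad F^m(q):=\max_{[m,q]}F\ \text{ if } q\ge m.\]
The first lemma joins a slope at the junction to a height at distance $h$, using only slopes at which $F$ is controlled.

\begin{lemma}\label{prof}
Let $F\in C(\R)$, $1\le M\le N$, $|m|\le M$, $P\in[-N,M]$, $\rho\in(0,1]$ and $h>0$. There is a smooth $\psi:[0,h]\to\R$ such that
\begin{itemize}
\item[(i)] $\psi(0)=0$, $\psi'(0)\le P-\rho$ and $\psi(h)\ge(m+\rho/2)h$;
\item[(ii)] each value of $\psi'$ is within $\rho$ of some $q\in[-N,M]$ with $F(q)\ge F^m(P)$;
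\item[(iii)] $-(M+1)h\le\psi(x)\le(M+1)x$ and $|\psi''|\le32N^2/(\rho h)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $P\le m$, let $q_0=P$ and $q_1=m$. Otherwise let $q_0=q_1$ be a maximum point of $F$ on $[m,P]$. In both cases $q_0\le P$, $q_1\ge m$ and $F\ge F^m(P)$ on $[q_0,q_1]$. With $\ell=\rho h/(8N)$, set
\[\psi(x)=(q_1+\rho)x-(q_1-q_0+2\rho)\,\ell\,(1-e^{-x/\ell}).\]
Then $\psi'$ increases from $q_0-\rho$ and stays below $q_1+\rho$. Since $q_1-q_0+2\rho\le4N$, the subtracted term lies in $[0,\rho h/2]$ and $|\psi''|\le4N/\ell$. The three claims follow.
\end{proof}

Take $N=M$, apply the lemma to $-F(-\,\cdot)$, $-m$, $-P$, and change the sign of $\psi$. This gives a \emph{lower profile}, for which $\psi'(0)\ge P+\rho$, $\psi(h)\le(m-\rho/2)h$, $-(M+1)x\le\psi\le(M+1)h$, and (ii) holds with $F(q)\le F^m(P)$.

The second lemma takes the place of compactness.

\begin{lemma}\label{var}
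Let $D$ be a closed subset of $Q$, let $f$ be upper semicontinuous and bounded above on $D$, and let $Z_*\in D$. There are $\hat Z\in D$ with $f(\hat Z)\ge f(Z_*)$ and a test function $\chi$ such that $f-\chi$ attains its maximum over $D$ at $\hat Z$. The first and second derivatives of $\chi$ at $\hat Z$ can be made smaller than any prescribed number, uniformly in $\theta$. The same holds in $Q\times Q$, with $\chi$ a sum of test functions of the two variables.
\end{lemma}

\begin{proof}
Let $s>0$ and choose $Z^*\in D$ with $f(Z^*)\ge\max(f(Z_*),\sup_Df-s)$. The Borwein--Preiss principle in complete metric spaces \cite[Theorem 2.5.2]{BZ} gives $\hat Z,Z_0,Z_1,\ldots\in D$ such that $d(\hat Z,Z_j)\le1$, $f(\hat Z)\ge f(Z^*)$, and $f-\chi$ is maximal at $\hat Z$ for
\[\chi=s\sum_{j\ge0}2^{-j}d(\cdot,Z_j)^2.\]
On each closed branch, $d(\cdot,Z_j)^2=|z-z_j|^2+(x\pm x_j)^2$. Hence $\chi$ is a test function whose first and second derivatives at $\hat Z$ are at most $4s$. The proof in $Q\times Q$ is identical.
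\end{proof}

We also use the following fact \cite[Chapter 1, Theorem 7.3]{CLSW}. A real upper semicontinuous function on an open convex subset of a Hilbert space is $\Lambda$-Lipschitz if every $C^2$ function touching it from above has gradient at most $\Lambda$ at the contact point.

\section{Time dependent junctions with arbitrarily many branches}

We begin with an informal account of the argument. After the tangential variables are frozen, a failure of comparison produces functions $U\le V$ on $S$ that vanish at the origin and satisfy $F_\theta(U_\theta')\le-\delta$ and $F_\theta(V_\theta')\ge\delta$. In \cite{LS2} the test slopes are read off from $U_\theta(x)/x$ and $V_\theta(x)/x$ as $x\to0$. These limits need not be uniform in $\theta$, so with infinitely many branches they do not provide a test function.

We therefore fix one small $h$, set $m_\theta=U_\theta(h)/h$, and solve $F_\theta^{m_\theta}(P_\theta)=0$. Lemma~\ref{prof} gives an upper and a lower profile on each branch. If the junction function is nonnegative at $P=(P_\theta)$, the upper profiles form a strict supersolution and force $U(0)<0$. If it is nonpositive, the lower profiles force $V(0)>0$.

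The next proposition is the rigorous version. With Theorem~\ref{main2} in mind, it allows a small viscosity, and it lets $u$ and $v$ have their own sets of branches $\Theta^\pm\subset\Theta$ and junction functions $G^\pm$, both satisfying (A1) and (A3). From now on $\lambda:=C_0+1$.

\begin{proposition}\label{key}
Let $R,\Lambda,\delta,\tau>0$. There are $M,h,\nu,\ep_0>0$, depending only on these numbers, on $T$ and on the bounds in {\rm(A1)--(A3)}, with the following property.

Let $0\le\ep\le\ep_0$. Let $u$ and $v$ be defined for $t\in[t_0,T]$ and bounded by $R$. For $t>t_0$, let $u$ be an $\ep$-subsolution for $(\Theta^+,G^+)$ and $v$ an $\ep$-supersolution for $(\Theta^-,G^-)$. Assume that one of them, called $w$, is defined on all the branches of $\Theta$ and is $\Lambda$-Lipschitz. Assume also that, on the common branches,
\begin{equation}\label{fail}
u-v\le\delta\ \text{ for } t\le t_0+\tau\qquad\text{and}\qquad\kappa:=\sup e^{-\lambda t}(u-v)\ge2\delta.
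\end{equation}
Then there are $(\xi,r,\bar x,\bar z)$ with $|\xi|,|r|\le M$, and $m_\theta\in[-M,M]$ with $|m_\theta-m_{\theta'}|\le\|w_\theta-w_{\theta'}\|/h$, such that
\[F_\theta:=E_\theta(\cdot,\xi,r,\bar x,\bar z),\qquad\Gamma_\theta:=F_\theta^{m_\theta},\qquad g^\pm:=G^\pm(\cdot,\xi,r,\bar z)\]
satisfy $F_\theta(q)>0$ for $|q|\ge M$ and, for all $P\in[-M,M]^\Theta$:
\begin{itemize}
\item[(i)] if $\Gamma_\theta(P_\theta)\ge-\delta/4$ for all $\theta$, then $g^+(P)\le-\nu$;
\item[(ii)] if $\Gamma_\theta(P_\theta)\le\delta/4$ for all $\theta$, then $g^-(P)\ge\nu$;
\item[(iii)] if $w=u$, then $\Gamma_\theta(-M)<0$ for all $\theta$.
\end{itemize}
If $G^+$ has the form \eqref{kir} and $N\ge M$, then {\rm(i)} holds for $P\in[-N,M]^\Theta$, and only $\ep_0$ depends on $N$.
\end{proposition}

\begin{proof}
The parameters $M,\rho,\nu,\sigma,\beta,h,\gamma,\iota,\ep_0$ are chosen in this order. They depend only on the quantities listed in the statement.

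\smallskip
\emph{Step 1. Freezing the tangential variables.} Let $0<\iota\le\beta$. For $X$ in the common branches set
\[\Psi(z,z',X)=u(z,X)-v(z',X)-\Phi(z,z'),\qquad\Phi(z,z')=\frac{|z-z'|^2}{2\beta}+\kappa e^{\lambda t}.\]
By the definition of $\kappa$, $\sup\Psi\ge0$. Choose $(z^+,z^-,\bar X)$ at which $\Psi\ge\sup\Psi-\iota$. Let $\bar x$ be the normal coordinate of $\bar X$, and put
\[r^+=u(z^+,\bar X),\quad r^-=v(z^-,\bar X),\quad\xi^-=\frac{z^+-z^-}{\beta},\quad\xi^+=\xi^-+\lambda\kappa e^{\lambda t^+}e.\]
Since $w$ is Lipschitz and $\kappa\le2R$,
\[u(z,X)-v(z',X)-\kappa e^{\lambda t}\le\Lambda_1|z-z'|,\qquad\Lambda_1:=\Lambda+2R\lambda e^{\lambda T}.\]
Hence $|\xi^-|^2/2\le\Lambda_1|\xi^-|+1$. So $|\xi^\pm|\le C_1$ with $C_1$ independent of $\beta$, and
\begin{equation}\label{close}
|z^+-z^-|=O(\beta),\qquad r^+-r^-=\kappa e^{\lambda t^+}+O(\beta).
\end{equation}
For small $\beta$ it follows that $r^+>r^-$ and that $u-v>\delta$ at one of the points $(z^\pm,\bar X)$. By \eqref{fail}, $t^\pm>t_0+\tau/2$.

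We take $\xi=\xi^-+\delta e$, $r=r^-$ and $\bar z=z^-$. By (A2), we can choose $M\ge\max(2\Lambda+2,C_1,R)$ so that
\begin{equation}\label{M}
E_\theta(q,\xi',r',x',z')\ge\delta\quad\text{if } |q|\ge M-1,\ |\xi'|\le C_1+1,\ |r'|\le R.
\end{equation}
We have $E_\theta(q,\xi^-,r^-,\bar x,z^-)=F_\theta(q)-\delta$. By (A1), (A3) and \eqref{close}, uniformly for $|q|\le M$ as $\beta\to0$,
\[E_\theta(q,\xi^+,r^+,\bar x,z^+)-F_\theta(q)\ge(\lambda-C_0)\kappa e^{\lambda t^+}-\delta-o(1)\ge\delta-o(1).\]
Moreover, $\xi^+-\xi$ and $\xi-\xi^-$ are multiples of $e$ with coefficients at least $\delta$. By (A1) and (A3) we can therefore fix positive $\rho\le\min(\delta,1/2)$, $\nu\le\rho/2$, $\sigma<\min(1,\tau/2)$ and $\beta$ with the following property. Whenever $(\xi',r',x',z')$ is within $\sigma$ of $(\xi^\pm,r^\pm,\bar x,z^\pm)$,
\begin{align}
\pm\big(E_\theta(q',\xi',r',x',z')-F_\theta(q)\big)&\ge\delta/2&&\text{for } |q|\le M,\ |q'-q|\le2\rho,\label{E}\\
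\pm\big(G^\pm(P\mp\rho/2,\xi',r',z')-g^\pm(P)\big)&\ge\nu&&\text{for } \|P\|\le M.\label{G}
\end{align}
For a function of the form \eqref{kir}, inequality \eqref{G} holds for all $P$.

Let $C_\beta=1+1/\beta+R\lambda^2e^{\lambda T}$ and
\begin{align*}
\tilde u(z,X)&=u(z,X)-r^+-\xi^+\cdot(z-z^+)-C_\beta|z-z^+|^2,\\
\tilde v(z,X)&=v(z,X)-r^--\xi^-\cdot(z-z^-)+C_\beta|z-z^-|^2.
\end{align*}
Expanding $\Phi$ at $(z^+,z^-)$, we find on the common branches
\begin{equation}\label{star}
\tilde u(z,X)-\tilde v(z',X)\le\iota-|z-z^+|^2-|z'-z^-|^2.
\end{equation}
It follows that, wherever these functions are defined,
\begin{equation}\label{loc}
\tilde u(z,X)+|z-z^+|^2\le\iota+\Lambda d(X,\bar X),\qquad-\tilde v(z,X)+|z-z^-|^2\le\iota+\Lambda d(X,\bar X).
\end{equation}
Indeed, let $w=u$. The first inequality follows from \eqref{star} at $(z,z^-,\bar X)$ and the Lipschitz bound. The second follows from \eqref{star} at $(z^+,z,X)$ and $\tilde u(z^+,X)\ge-\Lambda d(X,\bar X)$. The case $w=v$ is symmetric.

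By \eqref{loc}, if $x,\bar x,\iota\le h$ and $\tilde u(z,X)\ge-(M+2)h$, then $|z-z^+|^2$ and $|\tilde u(z,X)|$ are $O(h)$. We fix $h$ so small that, at all such points,
\begin{equation}\label{state}
\big(\xi^++2C_\beta(z-z^+),\,u(z,X),\,x,\,z\big)\ \text{ is within $\sigma/2$ of }\ (\xi^+,r^+,\bar x,z^+).
\end{equation}
We require the same for $v$, with $\xi^--2C_\beta(z-z^-)$, at points where $\tilde v\le(M+2)h$. Set $h_1=\rho h/(8(M+1))$. In each use of Lemma~\ref{var} below, the derivatives of $\chi$ at $\hat Z$ are smaller than $\min(\rho,\sigma)/2$.

\smallskip
\emph{Step 2. We have $\bar x<h_1$.} Suppose not. On the branch of $\bar X$ consider
\[f=\tilde u(z,x)-\tilde v(z',x')-\frac{(x-x')^2}{2\gamma}-(x-\bar x)^2,\]
which vanishes at $(z^+,\bar x,z^-,\bar x)$. Let $\iota\le\gamma$. Where $f\ge0$, \eqref{star} and the Lipschitz bound give
\[|z-z^+|^2+|z'-z^-|^2+(x-\bar x)^2+\frac{(x-x')^2}{4\gamma}\le(1+\Lambda^2)\gamma.\]
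There $q=(x-x')/\gamma$ satisfies $|q|\le M$. Also $\tilde u$ and $\tilde v$ are $O(\sqrt\gamma)$, by \eqref{loc} and $\tilde u\ge\tilde v$. So, for small $\gamma$, the point given by Lemma~\ref{var} has $x,x'>0$, and \eqref{E} applies to the test functions of both $u$ and $v$ with this $q$. We obtain
\[F_\theta(q)+\delta/2\le C\ep\qquad\text{and}\qquad F_\theta(q)-\delta/2\ge-C\ep,\]
where $C$ depends on $C_\beta$ and $\gamma$. This is impossible for small $\ep_0$.

\smallskip
\emph{Step 3. The barriers.} We also require $\iota\le\rho h/8$. Define $W(X)=\sup_z\tilde u(z,X)$ if $w=u$, and $W(X)=\inf_z\tilde v(z,X)$ if $w=v$. Then $W$ is $\Lambda$-Lipschitz on $S$, and \eqref{star} gives
\[\tilde u\le W+\iota,\qquad\tilde v\ge W-\iota,\qquad|W(\bar X)|\le\iota.\]
Set $m_\theta=W_\theta(h)/h$. Then $|m_\theta|\le2\Lambda+1\le M$, and the bound on $|m_\theta-m_{\theta'}|$ is clear from the definition of $W$.

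Let $P\in[-N,M]^\Theta$ be as in (i), where $N=M$ in the general case. Let $\psi_\theta$ be given by Lemma~\ref{prof} for $F_\theta,m_\theta,P_\theta$. These profiles form a test function $\psi$, and
\begin{equation}\label{gap}
\tilde u-\psi\le\iota-\frac{\rho h}2\le-\frac{3\rho h}8\ \text{ on } \{x=h\},\qquad(\tilde u-\psi)(z^+,\bar X)\ge-(M+1)h_1=-\frac{\rho h}8.
\end{equation}
Apply Lemma~\ref{var} to $\tilde u-\psi$ on $\{x\le h\}$. At the resulting point $\hat Z$ we have $\tilde u-\psi\ge-\rho h/8$. Hence $\hat x<h$ and \eqref{state} holds.

On each branch through $\hat Z$, the normal derivative of the test function is within $2\rho$ of some $q\in[-N,M]$ with $F_\theta(q)\ge-\delta/4$. Hence $E_\theta\ge\delta/4$ at $\hat Z$, by \eqref{E} if $q\ge-M$ and by \eqref{M} otherwise. The Hessians are at most $2C_\beta+32N^2/(\rho h)+1$, so the viscous term is below $\delta/8$ for small $\ep_0$.

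The subsolution inequality can therefore hold only if $\hat x=0$ and $G^+\le0$ at $\hat Z$. The normal derivatives there are at most $P-\rho/2$. The monotonicity of $G^+$ and \eqref{G} give $g^+(P)\le-\nu$, which is (i). The same argument, applied to the minimum of $\tilde v$ minus the lower profiles, gives (ii).

Finally, let $w=u$ and suppose that $\Gamma_\theta(-M)\ge0$ for some $\theta$. Work on this one closed branch, with the profile $\psi$ for $P_\theta=-M$. Since $\psi'(0)<-\Lambda$, for small $x>0$ we have
\[W_\theta(x)-\psi(x)>W(0)\ge-\Lambda h_1\ge-\rho h/8.\]
Lemma~\ref{var} thus gives a point $\hat Z$ of this branch with $(\tilde u-\psi)(\hat Z)>W(0)$. Then $\hat x\ne0$ by the definition of $W$, and $\hat x\ne h$ by \eqref{gap}. As above $E_\theta\ge\delta/4$ at $\hat Z$, a contradiction. This proves (iii).
\end{proof}

To apply the proposition we need Lipschitz subsolutions.

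\begin{lemma}\label{reg}
Assume {\rm(A1)--(A4)} and let $R,\delta>0$. For each small $\tau>0$ there is $\Lambda$ with the following property. For every weakly continuous subsolution $u$ with $|u|\le R$, there is a $\Lambda$-Lipschitz function $u^\tau$ on $\{t\ge\tau\}$ which is a subsolution for $t>\tau$ and satisfies
\[u(z,X)-\delta\le u^\tau(z,X)\le\sup_{|z'-z|\le\tau}u(z',X).\]
\end{lemma}

\begin{proof}
Let $\delta'=\delta e^{-\lambda T}/2$, choose $C$ with $\omega(s)\le\delta'+Cs$, and let $C\tau\le\delta'$. Write $z=z_0+z_1$ with $z_0\in Y_0\times\R$ and $z_1\in Y_0^\perp$. With $\lambda'=C_0+2C$, set
\[\pi(z_0,z_0')=2R\tau^{-2}e^{\lambda't}|z_0-z_0'|^2,\qquad\bar u(z,X)=\max_{z_0'\in Y_0\times[0,T]}\big[u(z_0'+z_1,X)-\pi(z_0,z_0')\big],\]
and $u^\tau=\bar u-2\delta'e^{\lambda t}$. Maximizers exist and satisfy $|z_0-z_0'|\le\tau$, which gives the stated bounds. The function $\bar u$ is upper semicontinuous and uniformly Lipschitz in $z_0$.

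Let $\bar u-\phi$ have a local maximum at $(z,X)$ with $t>\tau$, let $z_0'$ be a maximizer, and put $z'=z_0'+z_1$. Varying $(z_0',z_1,X)$ with $z_0$ fixed, we obtain
\begin{equation}\label{reg1}
F(\phi_x,\xi,\bar u+\pi,x,z')\le0,\qquad\xi=\xi_0+D_{z_1}\phi,\quad\xi_0=D_{z_0'}\pi,
\end{equation}
where $F=E_\theta$ if $x>0$, and $F$ is $G$ or $\inf_\theta E_\theta$ if $x=0$. Varying $z_0$ alone gives $D_z\phi=\xi-ce$ with $c\ge\lambda'\pi$; equality holds if $t<T$.

Assumption (A4) passes to $\inf_\theta E_\theta$, as one sees by lowering $a$ by an arbitrarily small amount. Since $|z-z'|\,|\xi_0|=2\pi$, it gives
\[F(\phi_x,\xi-(2\delta'+2C\pi)e,\bar u+\pi,x,z)\le0.\]
By (A3), the inequality $F\le0$ survives if $r$ is lowered by $s\ge0$ and $a$ by at least $C_0s$. Taking $s=\pi+2\delta'e^{\lambda t}$, we get $F(\phi_x,D_z\phi-2\delta'\lambda e^{\lambda t}e,u^\tau,x,z)\le0$. Thus $u^\tau$ is a subsolution.

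The derivation of \eqref{reg1} used only a maximum with $z_0$ fixed, and $|\xi_0|\le4Re^{\lambda'T}/\tau$. By (A2) and the fact recalled at the end of Section~3, $\bar u$ is uniformly Lipschitz on the open branches for $t>\tau$. So it has a limit at the junction along each branch. This limit is at most $\bar u(z,0)$ by upper semicontinuity, and at least $\bar u(z,0)$ by the weak continuity of $u$ at $(z',0)$. Hence $\bar u$ is uniformly Lipschitz on the closed branches, and therefore on their union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
\emph{Comparison.} Fix $\delta>0$. By \eqref{init}, for small $\tau$ we have $u^\tau-v\le\delta$ when $\tau\le t\le2\tau$. Suppose that $\sup e^{-\lambda t}(u^\tau-v)\ge2\delta$. Apply Proposition~\ref{key} with $w=u^\tau$, $t_0=\tau$, $\ep=0$, $\Theta^\pm=\Theta$ and $G^\pm=G$. For each $\theta$ we have $\Gamma_\theta(-M)<0<\Gamma_\theta(M)$, so there is $P_\theta\in[-M,M]$ with $\Gamma_\theta(P_\theta)=0$. Since $g^+=g^-$, (i) and (ii) contradict each other. Therefore
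\begin{equation}\label{sand}
u-\delta\le u^\tau\le v+2\delta e^{\lambda T}\quad\text{for } t\ge\tau.
\end{equation}
Letting $\tau\to0$ and then $\delta\to0$ gives $u\le v$.

For $c\ge0$, the function $u-ce^{\lambda t}$ is again a subsolution. So two solutions in $BUC(Q)$ satisfy
\begin{equation}\label{contr}
\|u-v\|\le e^{\lambda T}\|u_0-v_0\|.
\end{equation}

\emph{Barriers for the initial datum.} By (A2), (A3) and (A5), for each $R$ there is $C$ such that, for $|\zeta|\le R$,
\begin{equation}\label{Hb}
H_\theta\ge-C-C_0r\ \text{ if } r\ge-R,\qquad H_\theta\le C-C_0r\ \text{ if } r\le R,\ |p|\le R.
\end{equation}
Let $f$ be bounded and Lipschitz on $\Pi$. For large $A$, the first bound shows that $f+A(e^{\lambda t}-1)$ is a supersolution, because all the $E_\theta$ are nonnegative at a contact point.

Take $N\ge\operatorname{Lip}f$ as in (A5), with $R=\|f\|+\operatorname{Lip}f$. A test function touching $f-A(e^{\lambda t}-1)$ from above has slopes $p_\theta\ge-N$, and $|p_\theta|\le N$ away from the junction. For large $A$, the second bound gives $E_\theta\le0$ if $|p_\theta|\le N$. If instead all $p_\theta>N$, then $G\le0$. So this function is a subsolution.

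The inf-convolutions $f_k$ of $u_0$ with $k$ times the distance of $\Pi$ are Lipschitz, and $f_k\le u_0\le f_k+\delta_k$ with $\delta_k\to0$. We obtain subsolutions $\underline w_k=f_k-A_k(e^{\lambda t}-1)$ and supersolutions $\overline w_k=f_k+\delta_k+A_k(e^{\lambda t}-1)$.

\smallskip
\emph{Existence.} We use Perron's method \cite{I}. Let $\mathcal F$ be the set of weakly continuous subsolutions $w$ with $\underline w_1\le w\le\inf_k\overline w_k$, and let $u$ be the upper semicontinuous envelope of $\sup\mathcal F$. Then $\underline w_k\le u\le\overline w_k$ for all $k$, so $u\to u_0$ uniformly as $t\to0$.

Let $u-\phi$ have a local maximum, equal to $0$, at $Z$ with $t>0$. Adding $d(\cdot,Z)^2$ to $\phi$, we may assume that $u-\phi\le-d(\cdot,Z)^2$ on a closed ball. Take $w_j\in\mathcal F$ and $Z_j\to Z$ with $w_j(Z_j)\to u(Z)$. Lemma~\ref{var}, applied to $w_j-\phi$ with $Z_*=Z_j$, gives contact points $\hat Z_j\to Z$ with $w_j(\hat Z_j)\to u(Z)$. These may lie on different branches. Since (A1) and the bounds on $\phi$ are uniform in $\theta$, \eqref{def} still passes to the limit. So $u$ is a subsolution.

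The constant $\Lambda$ of Lemma~\ref{reg} is the same for all $w\in\mathcal F$. Hence $\sup_{w\in\mathcal F}w^\tau$ is $\Lambda$-Lipschitz, and for $t>\tau$ it lies between $u-\delta$ and $\sup_{|z'-z|\le\tau}u(z',X)$. Thus
\[\sup_{|z'-z|\le\tau}u_\theta(z',x)\ge u(z,0)-\delta-\Lambda x.\]
This shows that $u$ is weakly continuous, so $u\in\mathcal F$.

Suppose that the lower envelope $u_*$ violates the supersolution inequality at $Z$, for some $\phi\le u_*$ with $\phi(Z)=u_*(Z)$. For small $s$, the function $\tilde\phi=\phi+s^2/8-d(\cdot,Z)^2$ satisfies $E_\theta<0$ in the ball of radius $s$ about $Z$, and $G<0$ at the junction points of this ball. By (A3) it is a subsolution there. It lies below $u$ where $d(\cdot,Z)\ge s/2$. Replacing $u$ by $\max(u,\tilde\phi)$ in the ball gives a weakly continuous subsolution, which is below each $\overline w_k$ by comparison. It belongs to $\mathcal F$ and exceeds $u$ somewhere, a contradiction.

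We may now apply \eqref{sand} with $v=u_*\le u$. It shows that, away from $t=0$, $u$ is a uniform limit of Lipschitz functions. Since $u\to u_0$ uniformly as $t\to0$, we conclude that $u=u_*\in BUC(Q)$.
\end{proof}

We close the section with a criterion for weak continuity, adapted from \cite{IM}.

\begin{lemma}\label{wc}
Assume {\rm(A2)}. Suppose that, for each $\theta$, $G\to+\infty$ as $p_\theta\to-\infty$, uniformly for bounded values of the other arguments. Then every subsolution is weakly continuous.
\end{lemma}

\begin{proof}
Otherwise there are $\bar\theta$, $\bar z$, $\gamma>0$ and $s\in(0,\bar t)$ such that $u_{\bar\theta}\le u(\bar z,0)-2\gamma$ for $0<x\le s$ and $|z-\bar z|\le s$. Apply Lemma~\ref{var} on $\{x\le s,\ |z-\bar z|\le s\}$, with $Z_*=(\bar z,0)$, to
\[u-A|z-\bar z|^2-Mx+\gamma(1-e^{-Nx})\mathbf 1_{\{\theta=\bar\theta\}}.\]
The point $\hat Z$ is not in the open branch $\bar\theta$. For large $A$ and $M$ it satisfies $|\hat z-\bar z|<s$ and $\hat x<s$. Increasing $M$ makes $E_\theta\ge1$ for $\theta\ne\bar\theta$. Then increasing $N$ makes $E_{\bar\theta}\ge1$ and $G\ge1$ on the junction. This contradicts \eqref{def}.
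\end{proof}

\section{Finite and viscous junction problems converge}

\begin{proof}[Proof of Theorem~\ref{main2}]
Fix $\delta>0$.

\smallskip
\emph{Step 1. A Lipschitz solution close to $u$.} Let $f=f_k$ be the inf-convolution used above, with $\|f-u_0\|\le\delta/4$. Let $w$ solve \eqref{pb}, \eqref{kir} with datum $f$. By \eqref{contr}, $\|w-u\|\le\delta e^{\lambda T}$, and the barriers give $|w-f|\le Ct$.

For a suitable $C'$ independent of $s$, the functions $w(y,t+s,X)\mp C'se^{\lambda t}$ are a sub- and a supersolution on $(0,T-s]$. The function $w$ is a solution on this interval as well; at its endpoint one uses the usual penalization by a small multiple of $(T-s-t)^{-1}$, together with Lemma~\ref{var}. By comparison $w$ is Lipschitz in $t$, and then by (A2) in all variables.

Each $f_\theta$ is the minimum of the inf-convolution of $u_{0,\theta}$ on its own branch and of a function independent of $\theta$. Hence $\|f_\theta-f_{\theta'}\|\le\|u_{0,\theta}-u_{0,\theta'}\|$. The functions $w_\theta$ and $w_{\theta'}$ are Lipschitz solutions in the same half-space, with the same values at $x=0$. The classical comparison principle for the Dirichlet problem \cite{CL} gives
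\[\|w_\theta-w_{\theta'}\|\le e^{\lambda T}\big(\|u_{0,\theta}-u_{0,\theta'}\|+\sup|H_\theta-H_{\theta'}|\big),\]
with the supremum over a fixed bounded set of $p,\zeta,r$. So $\theta\mapsto w_\theta$ is continuous for the uniform norm.

\smallskip
\emph{Step 2. Small times.} We claim that, for some $A$ independent of $n$,
\begin{equation}\label{layer}
|u^n-u_0|\le\delta/4+A(e^{\lambda t}-1).
\end{equation}
Fix a point of $\Pi$. Let $c$ be the value of $u_0$ there, let $d$ be the distance to it, and set
\[\phi=c+\frac\delta8(1+e^{-Nx})+\frac{A_1d^2}{1+d^2}+A(e^{\lambda t}-1).\]
Choose $A_1$ so that $\phi\ge u_0$ at $t=0$, and then $N$ so that $\phi_x\le B-1$ on the junction. Neither depends on the chosen point.

Suppose that $\kappa=\sup e^{-\lambda t}(u^n-\phi)>0$. Lemma~\ref{var}, applied to $u^n-\phi-\kappa e^{\lambda t}$, gives a contact point at which $\phi<u^n\le\phi+\kappa e^{\lambda t}$; in particular $t>0$. If this point is on the junction, the junction function is positive there. By \eqref{Hb}, each $E_\theta$ minus its viscous term is at least $A-C$, with $C$ independent of $A$ and $n$. This is impossible for large $A$, so $u^n\le\phi$. The lower bound is symmetric, and \eqref{layer} follows.

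Thus the $u^n$ are uniformly bounded, and $|u^n-w|\le\delta$ for $t\le\tau$, with $\tau$ independent of $n$.

\smallskip
\emph{Step 3. Comparison with $w$.} It suffices to show that $|u^n-w|\le2\delta e^{\lambda T}$ for large $n$. Suppose not. Each $u^n$ is an $\ep$-subsolution and an $\ep$-supersolution with $\ep=(1+\dim Y)\ep_n$. So, along a subsequence, Proposition~\ref{key} applies either to the pair $(w,u^n)$ or to the pair $(u^n,w)$, with $M,h,\nu$ independent of $n$.

If $\omega$ is a common modulus of the $F_\theta$ on $[-M,M]$, then on this interval
\[|\Gamma_\theta-\Gamma_{\theta'}|\le\sup_{[-M,M]}|F_\theta-F_{\theta'}|+\omega(\|w_\theta-w_{\theta'}\|/h).\]
Hence $\theta\mapsto\Gamma_\theta\in C([-M,M])$ has a modulus of continuity independent of $n$.

We claim that, for large $n$,
\begin{equation}\label{root}
\Gamma_\theta(-M)\le\delta/4\quad\text{for all }\theta\in\Theta.
\end{equation}
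For the pair $(w,u^n)$ this follows from (iii). For the other pair, suppose that it fails at some point of $\Theta$. Then $\Gamma_\theta(-M)\ge0$ on a ball about this point, with a radius $2s$ independent of $n$. For such $\theta$ we have $\Gamma_\theta\ge0$ on all of $\R$, because $F_\theta>0$ on $(-\infty,-M]$.

Since $\Theta$ is compact and $\mu$ has full support, there is $c_0\in(0,1]$ such that every ball of radius $s$ has $\mu_n$-measure at least $c_0$ for large $n$. Let $N=(M+|B|)/c_0$. Take a continuous $P:\Theta\to[-N,M]$ equal to $-N$ on the concentric ball of radius $s$ and to $M$ outside the ball of radius $2s$. Then $\Gamma_\theta(P_\theta)\ge0$ for all $\theta$, while $g^+(P)\ge B-M+c_0N\ge0$. As $N$ does not depend on $n$, this contradicts the last assertion of Proposition~\ref{key} for large $n$. So \eqref{root} holds.

By \eqref{root} and $\Gamma_\theta(M)>0$, the equation
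\[\Gamma_\theta(P_\theta)+\frac{\delta}{4M}P_\theta=0\]
has a unique solution $P_\theta\in[-M,M]$. Its left side increases at rate at least $\delta/(4M)$, so $\theta\mapsto P_\theta$ has a modulus of continuity independent of $n$. Since $|\Gamma_\theta(P_\theta)|\le\delta/4$, both (i) and (ii) apply, and
\[\Big|\int P\,d\mu_n-\int P\,d\mu\Big|=g^-(P)-g^+(P)\ge2\nu.\]
This is impossible for large $n$, because weak convergence is uniform on bounded equicontinuous families.
\end{proof}

The proof evaluates the integrals only on continuous functions. Taking $\mu_n=\mu$ and $\ep_n=0$, we see that in the setting of Theorem~\ref{main2} the solution does not change if the upper integral in \eqref{kir} is replaced by the lower one.

\section{The hypotheses cannot be dropped}

In this section $Y=\{0\}$, and we write functions as $u_\theta(x,t)$.

\begin{proposition}
Let $\Theta=\N$ and $G(p)=B-\sum_{n\ge1}2^{-n}p_n$. If the modulus in {\rm(A1)} may depend on the branch, then both uniqueness and existence in $BUC(Q)$ can fail. If {\rm(A2)} is not uniform in the branch, existence can fail. In each case the Hamiltonians can be taken convex.
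\end{proposition}

\begin{proof}
\emph{Uniqueness without uniformity in {\rm(A1)}.} Choose smooth $g_n$, constant for $x\ge2$, with $g_n(0)=g_n'(0)=0$, $|g_n|,|g_n'|\le3$ and $g_n\to-3\min(x,1)$ uniformly. Let $H_n=|p-g_n'(x)|$ and $B=0$. Both
\[u_n=g_n(x)\qquad\text{and}\qquad v_n=g_n(x)-(t-x)_+\]
solve the equations in the branches, and they have the same initial datum. The first satisfies $G=0$ classically. A test function touching $v$ from above at the junction has $p_n\ge1$, so $G\le0$. One touching from below has $a\ge-1$ and $p_nx-Cx^2\le g_n(x)+x$ on an interval independent of $n$. Hence $\limsup p_n\le-2$ and $\sup_n(a+|p_n|)\ge1$. So $v$ is a second solution.

\smallskip
\emph{Existence without uniformity in {\rm(A1)}.} Let $H_n=|p|+\min(nx,1)$, $B=-1$ and $u_0=0$, and suppose that $u\in BUC(Q)$ is a solution. For $x>1/n$ we have $u_{n,t}\le-1$, so $u_n\le-t$ there. Letting $n\to\infty$ gives $u(0,t)\le-t$.

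For $s>0$, the function $-(1+s)t$ satisfies $E_n\le-s$ and $G=-1$. By Lemma~\ref{var}, $u+(1+s)t$ cannot take negative values. Hence $u\ge-t$, and $-t$ touches $u$ from below at the junction. There $G$ and all the $E_n$ equal $-1$, a contradiction.

\smallskip
\emph{Existence without uniformity in {\rm(A2)}.} Let $H_n=|p|/n+(-1)^n$ and $u_0=0$. Finite speed of propagation forces $u_n=-(-1)^nt$ for $x>t/n$. This is incompatible with continuity at the junction.
\end{proof}

The two nonexistence examples remain valid for any larger class of test functions. The next example shows that the class cannot be reduced in the most obvious way either.

\begin{proposition}
There are data on $\Theta=[0,1]$ satisfying the hypotheses of Theorem~\ref{main2}, with $\mu$ the Lebesgue measure, for which uniqueness in $BUC(Q)$ fails if only test functions with $\phi_x\in C(\Theta)$ on the junction are used.
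\end{proposition}

\begin{proof}
Let $B=-2$, write $\tilde x=\min(x,1)$, and set
\[H_\theta=\min\big(|p-2|+2\theta,\ |p+2|+2-2\theta\big)-3\tilde x,\qquad u_{0,\theta}=\max\big(-2\tilde x,\ 2\tilde x-8(\theta-\tfrac14)_+\big).\]
On $(0,1)$ the function $u_{0,\theta}$ is convex. It has slope $2$ only if $\theta\le3/4$, and slope $-2$ only if $\theta\ge1/4$. For $x\ge1$ and $|p|\le2$ we have $H_\theta\le0$, and $G\le0$ if $p\ge-2$. Hence $u_0-3t/2$ is a subsolution, and the solution of Theorem~\ref{main1} satisfies $u(0,t)\ge-3t/2$.

Let $v$ be the solution with the same datum and the junction function $\max(G,a+2)$, which satisfies our assumptions. Comparison with the supersolution $\min(7x-2t,2+3t)$ gives $v(0,t)\le-2t$, so $v\ne u$. Clearly $v$ is a subsolution for $G$.

At $x=0$, the inequality $H_\theta(p)<2$ forces $p\ne0$ for all $\theta$, with $p>0$ if $\theta=0$ and $p<0$ if $\theta=1$. So every continuous family has $\sup_\theta H_\theta(p_\theta)\ge2$, that is, $\sup_\theta E_\theta\ge a+2$. For such test functions $v$ is therefore a supersolution for $G$ as well.
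\end{proof}

Finally, two branches suffice to show that weak continuity in Theorem~\ref{main1} and full support in Theorem~\ref{main2} are needed. Take $H_1=|p|$, $H_2=|p|+1$, $\mu=\delta_1$, $B=0$ and $u_0=0$. The solution is at most $-t$ on the second branch, hence on the junction. However, the function equal to $0$ on the closed first branch and to $-t$ on the open second one is a subsolution, and $0$ solves \eqref{visc} with $\Theta_n=\{1\}$.

\end{document}
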